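\documentclass{article}
\usepackage{times}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{booktabs}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{ass}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand\one{\mathbf 1}
\newcommand\hh{\mathsf h}
\newcommand\MM{\mathcal M}
\newcommand\Gs{G^{\mathrm s}}
\newcommand\Gc{G^{\mathrm c}}
\newcommand\qc{q_{\mathrm c}}
\newcommand\qp{q_{\mathrm p}}
\newcommand\kc{\kappa_{\mathrm c}}
\newcommand\kp{\kappa_{\mathrm p}}
\newcommand\kcp{\kappa_{\mathrm{cp}}}
\newcommand\QC{\Gamma^{\mathrm{qc}}}
\newcommand\QS{\Gamma^{\mathrm{qs}}}
\newcommand\SP{\Gamma^{\mathrm{sp}}}
\newcommand\Lr{L_{\mathrm{row}}}
\newcommand\Lc{L_{\mathrm{col}}}

\title{Connecting a Crowd of Agents:\\ Efficient Networks with a Given Number of Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

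\begin{document}
\maketitle

\begin{abstract}
We study how a planner should place $m$ links among $N$ agents when the payoff is a nonnegative combination of the numbers of walks of different lengths. Examples are equilibrium welfare in the linear-quadratic network game, total communicability, and the principal's value in a dynamic contracting model with spillovers. Efficient networks are known to be nested split graphs, but this class is exponentially large. We prove that, for large $N$ and link density bounded away from $0$ and $1$, every efficient network is one of three explicit networks, and that all three occur. The proof passes through a continuum of labeled agents. There we show that every network is dominated, in walks of all lengths simultaneously, by a single mixture of a hub network and a clique. As a special case, we obtain the exact maximum number of walks of any fixed length $k\ge3$ in large dense graphs.
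\end{abstract}

\section{Introduction}

Organizations can often choose who interacts with whom. A firm assigns collaborators, a platform introduces users, and a government funds research partnerships. When efforts are complements, a link benefits more than its two endpoints, because the effort it induces is passed on through further links. With a limited number of links, the planner could form one closed and fully connected group, create a few hubs that reach everybody, or choose one of the many architectures in between.

This paper determines the best architecture for large dense networks. The planner maximizes $\sum_k a_kw_k$, where $w_k$ is the normalized number of walks of length $k$, the weights $a_k$ are nonnegative, and some walk of length at least three has positive weight. We find the maximizers exactly, and not only to leading order in the number of agents.

The problem comes from the network game of Ballester, Calv\'o-Armengol, and Zenou \cite{BCZ}, whose equilibrium welfare has this form. Belhaj, Bervoets, and Dero\"ian \cite{BBD} proved that efficient networks in this game are nested split graphs, also called threshold graphs. Sun, Zhao, and Zhou \cite{SZZ} extended this to all objectives that increase with the walk counts, and excluded some nested split graphs. There are $2^{N-1}$ nested split graphs on $N$ agents, and these results leave open which one is efficient for a given number of links.

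Extremal graph theory has treated one length at a time. Ahlswede and Katona \cite{AK} showed that the quasi-star or the quasi-complete graph maximizes $w_2$, and \'Abrego et al.\ \cite{AFNW} listed the graphs that tie with them. The exact result for $w_3$ is due to Bollob\'as, Erd\H{o}s, and Sarkar \cite{BES}, and Rowlinson \cite{Row} solved the corresponding problem for the spectral radius. For longer walks the known results are asymptotic. Alon \cite{Alon} settled odd lengths, Nagy \cite{Nagy} settled length four, and Yang and Zeng \cite{YZ} recently proved that, for every even length, the quasi-star or the quasi-complete graph is asymptotically optimal. For other subgraphs this alternative can fail \cite{DS}, although threshold graphs always suffice asymptotically \cite{BP}.

The work of Yang and Zeng is the closest to ours, and we claim no novelty for the asymptotics of a single length. Such results do not solve the planner's problem, for two reasons. First, different lengths have different maximizers. Below density $1/2$, hubs give more walks of length two and a clique gives more walks of length three, so separate bounds cannot exclude an intermediate network as the best compromise. Second, asymptotic results do not identify the maximizer, which often turns out to be neither of the two classical graphs. We prove three results:
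\begin{itemize}
\item[$i)$] in the continuum, every network is dominated by one mixture of a hub network and a clique, with the same mixing weight for all lengths; see Theorem~\ref{thm.cont};
\item[$ii)$] nearly optimal nested networks are close to one of these two, and the $N$-agent value is within $\mathcal O(1/N)$ of the continuum value; see Theorems~\ref{thm.stab} and~\ref{thm.value};
\item[$iii)$] for large $N$, every efficient network is one of three explicit networks, and an explicit criterion selects among them; see Theorems~\ref{thm.finite} and~\ref{thm.select}.
\end{itemize}

Our method has a parallel in the contracting model of Alonso Alvarez, Bayraktar, and Ekren \cite{ABE}, in which the network is given. Following Lacker and Soret \cite{LS}, they describe an agent by a continuous label. They show that the marginal values of the agents solve a linear equation, diagonalize it, and carry the continuum solution back to $N$ agents. We study the choice of the network itself, with the order of entry into a nested network as the label. The analogous linear equation then becomes a two-dimensional differential equation in the label, and a conserved quantity of that equation constrains the spectrum; see Lemma~\ref{lem.spec}. The same marginal values give the price of each link, which lets us pass from approximate to exact optimality in the manner of the classical stability method \cite{Sim}.

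Section~\ref{sec.tools} sets up the problem and proves the spectral lemma. Section~\ref{sec.main} contains the results: Subsection~\ref{sub.finite} states the solution for $N$ agents, Subsection~\ref{sub.cont} solves the continuum problem, and Subsection~\ref{sub.conv} derives the former from the latter.

\subsection{Notation}
We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2([0,1])$, $\one$ for the constant function, and $\|\cdot\|_1$ for the $L^1$ norm. The complete homogeneous symmetric polynomials $\hh_j$ are defined by $\sum_{j\ge0}\hh_j(y)z^j=\prod_i(1-y_iz)^{-1}$. The letter $C$ and the constants implicit in $\mathcal O(\cdot)$ and $\gtrsim$ depend only on the data in Assumption~\ref{ass.main}.

\section{Spectral lemma for the network design problem}\label{sec.tools}

\subsection{The design problem}

An \emph{interaction function} is a symmetric measurable map $G:[0,1]^2\to[0,1]$, which we also view as an integral operator. Set $w_k(G):=\langle\one,G^k\one\rangle$, and call $\rho:=w_1(G)$ the \emph{density}. The operator norm of $G$ is at most $\|G\|_{L^2}\le\sqrt\rho$.

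A \emph{network} $\Gamma$ is a simple graph on $\{1,\dots,N\}$. We identify it with the interaction function that equals $1$ at $(u,v)$ if $\lceil Nu\rceil$ and $\lceil Nv\rceil$ are linked, and $0$ otherwise. Then $N^{k+1}w_k(\Gamma)$ is the number of walks of length $k$, and a network with $m$ links has density $2m/N^2$.

\begin{ass}\label{ass.main}
We are given an interval $I=[\rho_0,\rho_1]\subset(0,1)$ and a power series $f(x)=\sum_{k\ge0}a_kx^k$ such that
\begin{itemize}
\item[(a)] $a_k\ge0$ for all $k$, and $a_k>0$ for some $k\ge3$;
\item[(b)] the radius of convergence of $f$ exceeds $\sqrt{\rho_1}$.
\end{itemize}
\end{ass}

This assumption is in force throughout. It remains true if $I$ is slightly enlarged. We fix $R\in(\sqrt{\rho_1},1)$ below the radius of convergence. The planner's objective is
\[
F(G):=\sum_{k\ge0}a_kw_k(G)=\langle\one,f(G)\one\rangle .
\]

\begin{remark}
The following objectives satisfy Assumption~\ref{ass.main}.
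\begin{itemize}
\item In the game of \cite{BCZ}, agent $i$ receives $x_i-\frac12x_i^2+\frac\gamma N\sum_{j\sim i}x_ix_j$. Equilibrium efforts are $(\mathrm{Id}-\gamma G)^{-1}\one$, and average welfare corresponds to $f(x)=\frac12(1-\gamma x)^{-2}$. We need $0<\gamma<1/\sqrt{\rho_1}$.
\item In the model of \cite{ABE}, with zero initial outputs and reservation utilities, the optimal contract slopes are $e^{(T-t)G}\one$. The principal's value corresponds to $f(x)=\frac12\int_0^Te^{2tx}dt$.
\item Total communicability corresponds to $f(x)=e^{\gamma x}$ with $\gamma>0$, and the number of walks of length $k\ge3$ to $f(x)=x^k$.
\end{itemize}
\end{remark}

\begin{lemma}\label{lem.exp}
Let $G$ and $G+U$ be interaction functions of density at most $R^2$. Set $d_i:=G^i\one$ and $M_G(u,v):=\sum_ka_k\sum_{i+j=k-1}d_i(u)d_j(v)$. Then
\[
F(G+U)=F(G)+\iint UM_G+\sum_ka_k\sum_{i+j=k-2}\langle Ud_i,Ud_j\rangle+\mathcal O(\|U\|_1^2).
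\]
In particular, $|F(G+U)-F(G)|\le C\|U\|_1$, and adding a link between the agents at $u$ and $v$ in a network raises $F$ by $2N^{-2}M_G(u,v)+\mathcal O(N^{-3})$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $|G^i\one|\le R^{i-1}$ for $i\ge0$, and the kernel of $G^i$ is at most $R^{i-2}$ for $i\ge1$. The same holds for $G+U$. Expand $(G+U)^k$ according to the first three occurrences of $U$. Apart from the displayed terms, this leaves at most $k^3$ terms of the form $\langle\one,G^iUTU\tilde G^l\one\rangle$. Here $\tilde G$ is $G$ or $G+U$, and $T$ is $G^j$ with $j\ge1$ or $G^jUG^{j'}$. The kernel bounds show that each term is at most $CR^k\|U\|_1^2$ in absolute value, and $\sum_kk^3a_kR^k<\infty$. For the last assertions, note that $M_G$ is bounded and the quadratic term is at most $C\langle|U|\one,|U|\one\rangle$.
\end{proof}

\subsection{Connection to nested split graphs}

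A network is \emph{nested} if, for any two agents $i,j$, their sets of neighbors $\mathcal N_i,\mathcal N_j$ outside $\{i,j\}$ are ordered by inclusion. The next lemma is known; see \cite{BBD}, \cite[Lemma~1]{SZZ}, and \cite{Csi} for the underlying operation of Kelmans. We include a short proof.

\begin{lemma}\label{lem.nest}
If $\Gamma$ is not nested, there is a nested network $\Gamma'$ with the same numbers of agents and links such that $w_k(\Gamma')>w_k(\Gamma)$ for all $k\ge2$.
\end{lemma}

\begin{proof}
Choose $i,j$ with $\mathcal N_i,\mathcal N_j$ incomparable. Replace these sets by $\mathcal N_i\cup\mathcal N_j$ and $\mathcal N_i\cap\mathcal N_j$, respectively. Let $x^k_l$ and $\bar x^k_l$ count the walks of length $k$ from $l$ before and after the change. We prove by induction on $k$ that
\[
\text{(1) }\bar x^k_l\ge x^k_l\ \ (l\ne i,j),\qquad
\text{(2) }\bar x^k_i+\bar x^k_j\ge x^k_i+x^k_j,\qquad
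\text{(3) }\bar x^k_i\ge\max\{x^k_i,x^k_j\}.
\]
The case $k=0$ is trivial. Splitting off the first step of a walk gives (1) and (2) at $k+1$. It also gives (3) if $k=0$ or if $i,j$ are not linked. Otherwise, we use that $x^k_l\ge x^{k-1}_l$ for every non-isolated $l$:
\begin{align*}
\bar x^{k+1}_i&=\sum_{l\in\mathcal N_i\cup\mathcal N_j}\bar x^k_l+\sum_{l\in\mathcal N_i\cap\mathcal N_j}\bar x^{k-1}_l+\bar x^{k-1}_i\\
&\ge\sum_{l\in\mathcal N_i}x^k_l+\sum_{l\in\mathcal N_j}x^{k-1}_l+x^{k-1}_i=x^{k+1}_i .
\end{align*}
The comparison with $x^{k+1}_j$ is symmetric.

Inequality (3) is strict at $k=1$. If it is strict at $k$, then (1) is strict at $k+1$ for $l\in\mathcal N_i\triangle\mathcal N_j$, and hence (2) and (3) are strict at $k+2$. Thus $w_k$ increases strictly for every $k\ge2$. Repeating the operation ends at a nested network.
\end{proof}

The agents of a nested network can be ordered so that each is linked to all or to none of its predecessors \cite[Theorem~1.2.4]{MP}. We use this order as the label, as in \cite{DHJ}.

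\begin{definition}
An interaction function is \emph{nested} if $G(u,v)=\chi(\max\{u,v\})$ for a step function $\chi:[0,1]\to\{0,1\}$. Its \emph{core size} is $Y:=\int_0^1\chi$.
\end{definition}

A nested network with $N$ agents, in the order above, differs from a nested interaction function only on the diagonal cells, hence by at most $1/N$ in $L^1$. We write $G^\downarrow$ for the relabeling of $G$ that lists first the labels with $\chi=1$ in decreasing order, and then those with $\chi=0$ in increasing order. In $G^\downarrow$ every neighborhood is an initial interval, and
\begin{equation}\label{eq.split}
G^\downarrow=1\ \text{ on }[0,Y)^2,\qquad G^\downarrow=0\ \text{ on }(Y,1]^2 .
\end{equation}

\subsection{Spectral lemma}

Let $G\ne0$ be nested. Since $G$ has finite rank, there is a finitely supported probability measure $\mu$ with $w_k(G)=\int x^k\mu(dx)$ for all $k\ge0$. Let $\lambda_1,\dots,\lambda_J$ be its nonzero atoms in order of decreasing modulus, with masses $\mu_i$. Put $\sigma_i:=|\lambda_i|$ and $y_i:=\lambda_i^2$, with $\sigma_i=y_i=0$ for $i>J$. The differential system in the next proof is that of a vibrating string, and the conserved quantity is its classical Wronskian; see \cite{KK}.

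\begin{lemma}[Spectral lemma]\label{lem.spec}
We have $\sigma_1>\dots>\sigma_J$, and
\begin{itemize}
\item[a)] $w_{2j-1}(G)=\hh_j(y_1,\dots,y_J)$ for all $j\ge1$; in particular $\sum_iy_i=\rho$;
\item[b)] $\lambda_i=(-1)^{i-1}\sigma_i$ and $\mu_i=\sigma_i\prod_{j\ne i}|1-y_j/y_i|^{-1}$;
\item[c)] $Y=\sum_i\lambda_i$.
\end{itemize}
\end{lemma}

\begin{proof}
For small $|\delta|$, let $q:=(\mathrm{Id}-\delta G)^{-1}\one$ and
\[
\varphi(u):=1+\delta\int_u^1\chi q,\qquad\psi(u):=\varphi(u)+\delta\int_0^uq .
\]
The equation $q=\one+\delta Gq$ says that $q=(1-\chi)\varphi+\chi\psi$. Therefore
\begin{equation}\label{eq.ode}
\varphi'=-\delta\chi\psi,\qquad\psi'=\delta(1-\chi)\varphi .
\end{equation}
Moreover $\varphi(0)=\psi(0)$, $\varphi(1)=1$, and
\[
\psi(1)=\Psi(\delta):=1+\sum_{k\ge0}w_k\delta^{k+1}=1+\int\frac{\delta}{1-\delta x}\,\mu(dx).
\]
Let $(\varphi_\delta,\psi_\delta)$ solve \eqref{eq.ode} with initial value $(1,1)$. As $\chi$ is a step function, $\mathcal D(\delta):=\varphi_\delta(1)$ and $\mathcal E(\delta):=\psi_\delta(1)$ are polynomials. We have $\Psi=\mathcal E/\mathcal D$ and $\mathcal D(\delta)=1-Y\delta+\cdots$.

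By \eqref{eq.ode}, the function $\varphi_\delta\psi_{-\delta}+\varphi_{-\delta}\psi_\delta$ is constant in $u$. Hence
\[
\mathcal D(\delta)\mathcal E(-\delta)+\mathcal D(-\delta)\mathcal E(\delta)=2 .
\]
It follows that $\mathcal D(\delta)$ has no common zero with $\mathcal E(\delta)$ or with $\mathcal D(-\delta)$. The poles of $\Psi$ are simple and located at the points $1/\lambda_i$, so $\mathcal D(\delta)=\prod_i(1-\delta\lambda_i)$ and the $y_i$ are distinct. This proves c). Dividing the last display by $2\mathcal D(\delta)\mathcal D(-\delta)$ gives
\[
1+\sum_{j\ge1}w_{2j-1}\delta^{2j}=1+\sum_i\frac{\mu_i\lambda_i\delta^2}{1-y_i\delta^2}=\prod_i\frac1{1-y_i\delta^2},
\]
which proves a). Comparing residues at $\delta^2=1/y_i$ gives $\mu_i/\lambda_i=\prod_{j\ne i}(1-y_j/y_i)^{-1}$. Exactly $i-1$ factors are negative, which proves b).
\end{proof}

\section{Main results}\label{sec.main}

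\subsection{Connecting $N$ agents}\label{sub.finite}

Let $V^N(m)$ be the maximum of $F$ over networks with $N$ agents and $m$ links. We call the maximizers \emph{efficient}.

The \emph{complete split network} with $h$ hubs has $h$ agents linked to everybody and no other links. Its other agents are \emph{peripheral}, and it has $m_h:=\binom h2+h(N-h)$ links. Let $h$ be the least integer with $m_h\ge m$, and set $\ell:=m_h-m$, so that $0\le\ell<N-h$. There are three candidates.
\begin{itemize}
\item The \emph{quasi-complete network} $\QC$ consists of the largest clique with at most $m$ links, one further agent joined to the clique by the remaining links, and isolated agents.
\item The \emph{quasi-star} $\QS$ is obtained from the complete split network with $h$ hubs by deleting $\ell$ links between one hub and the periphery. We make one modification to this usual definition: if that hub keeps exactly three peripheral neighbors, these three links are replaced by a triangle on the three neighbors.
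\item The \emph{quasi-split network} $\SP$ is obtained from the same complete split network by isolating $\lfloor\ell/h\rfloor$ peripheral agents and deleting the remaining $\ell-h\lfloor\ell/h\rfloor$ links at one more peripheral agent.
\end{itemize}
The triangle, and $\SP$ when $\ell\le h$, are among the ties for $w_2$ found in \cite{AFNW}.

\begin{theorem}\label{thm.finite}
Suppose Assumption~\ref{ass.main} holds. There exists $N_0$ such that, whenever $N\ge N_0$ and $2m/N^2\in I$, every efficient network is isomorphic to $\QC$, $\QS$, or $\SP$.
\end{theorem}

The proof is given in Subsection~\ref{sub.conv}. The theorem also covers a planner who pays an arbitrary cost depending on the number of links. An optimal network is then efficient for its own number of links, so it is one of the three whenever $N\ge N_0$ and its density lies in $I$.

\subsection{Connecting a continuum of agents}\label{sub.cont}

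For $\rho\in(0,1)$, set
\[
c:=\sqrt\rho,\qquad n:=\sqrt{1-\rho},\qquad b:=1-n .
\]
The \emph{clique} $\Gc_\rho$ is the indicator of $\{\max\{u,v\}<c\}$, and the \emph{star} $\Gs_\rho$ is the indicator of $\{\min\{u,v\}<b\}$. Both have density $\rho$ and are nested up to relabeling. Their \emph{cores} are $[0,c)$ and $[0,b)$.

For the clique, $w_k=c^{k+1}$ for $k\ge1$. For the star, $\mu$ is carried by the roots $\alpha$ and $-\beta$ of $x^2-bx-bn$, where $\alpha-\beta=b$, $\alpha\beta=bn$, and $\alpha^2+\beta^2=\rho$. Thus $S_k:=w_k(\Gs_\rho)$ satisfies
\begin{equation}\label{eq.S}
S_{k+2}=bS_{k+1}+bnS_k,\qquad S_k=\frac{\alpha^{k+3}+(-1)^k\beta^{k+3}}{\alpha^2-\beta^2}.
\end{equation}
Every interaction function satisfies $w_2(G)=2\rho-1+w_2(1-G)$, and $1-\Gs_\rho$ is a clique of size $n$. Hence
\begin{equation}\label{eq.S2}
S_2-c^3=c^2-n^2+n^3-c^3=(n-c)\,b\,(1-c).
\end{equation}

\begin{theorem}\label{thm.cont}
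Let $G$ be an interaction function of density $\rho\in(0,1)$. There exists $\theta\in[0,1]$, equal to $0$ if $\rho>1/2$, such that
\begin{equation}\label{eq.dom}
w_k(G)\le\theta S_k+(1-\theta)c^{k+1}\qquad\text{for all }k\ge1 .
\end{equation}
Consequently, for $\rho\in I$, the maximum of $F$ over interaction functions of density $\rho$ is $V(\rho):=\max\{F(\Gs_\rho),F(\Gc_\rho)\}$, where
\[
F(\Gs_\rho)=\frac{\alpha^3f(\alpha)+\beta^3f(-\beta)}{\alpha^2-\beta^2},\qquad F(\Gc_\rho)=(1-c)f(0)+cf(c).
\]
\end{theorem}

\begin{proof}
Assume first that $G$ is nested. We use the notation of Lemma~\ref{lem.spec} and put $r:=\rho-y_1=\sum_{i\ge2}y_i$.

\emph{Case 1: $\rho\le1/2$ and $\sigma_1\le\alpha$.} Here $J\ge2$. We claim that $\sigma_2\le\beta$. Put $z:=\sigma_1-\sigma_2$. By Lemma~\ref{lem.spec}b),
\[
1\ge\mu_1+\mu_2\ge\frac{\sigma_1^3+\sigma_2^3}{\sigma_1^2-\sigma_2^2}=\frac{z^2+z\sigma_2+\sigma_2^2}{z}.
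\]
If $\sigma_2>\beta$, then $z<b$ and $z^2-(1-\beta)z+\beta^2<0$. The roots of this quadratic are $b$ and $\beta^2/b$. Since $b<1/3$, we have $\beta(\beta+b)=bn>2b^2$, so $\beta>b$ and both roots are at least $b$. This is a contradiction.

Thus $\mu$ is supported in $[-\beta,\alpha]$. Integrating $x^k(\alpha-x)(x+\beta)$ gives
\begin{equation}\label{eq.rec1}
w_{k+2}\le bw_{k+1}+bnw_k\qquad\text{for even }k\ge0 .
\end{equation}
The vector $(y_i)$ is majorized by $(\alpha^2,\beta^2,0,\dots)$, so $\sum_iy_i^l\le\alpha^{2l}+\beta^{2l}$ for all $l\ge1$. Each $\hh_j$ is a polynomial with nonnegative coefficients in the power sums. Lemma~\ref{lem.spec}a) therefore gives $w_k\le S_k$ for odd $k$. By \eqref{eq.S}, \eqref{eq.rec1}, and induction, the same holds for even $k$. We take $\theta=1$.

\emph{Case 2: $\rho\le1/2$ and $\sigma_1>\alpha$.} Here $0\le r<\beta^2<\rho/2$. Let $y':=(y_2,\dots,y_J)$. Since $\hh_l(y')\le r\hh_{l-1}(y')$ for $l\ge1$,
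\begin{equation}\label{eq.odd}
w_{2j-1}=\sum_{l=0}^jy_1^{j-l}\hh_l(y')\le\hh_j(\rho-r,r)=:U_{2j-1}(r).
\end{equation}
Every atom other than $\sigma_1$ satisfies $x^2\le r$. Hence $x^{2j}(\sigma_1-x)(r-x^2)\ge0$ on the support of $\mu$, for every $j\ge0$. Integrating and using Lemma~\ref{lem.spec}a), we obtain
\begin{align}
\sigma_1(w_{2j+2}-rw_{2j})&\le w_{2j+3}-rw_{2j+1}\nonumber\\
&=y_1^{j+2}-\sum_{l=1}^{j+2}y_1^{j+2-l}\big(r\hh_{l-1}(y')-\hh_l(y')\big)\le y_1^{j+2}.\label{eq.rec2}
\end{align}
Starting from $w_0=1$, this yields, for $j\ge1$,
\[
w_{2j}\le r^j+(\rho-r)^{3/2}\,\hh_{j-1}(\rho-r,r)=:U_{2j}(r).
\]
We have $U_k(0)=c^{k+1}$. We also have $U_k(\beta^2)=S_k$, because every inequality in \eqref{eq.odd} and \eqref{eq.rec2} is an equality for the star.

The formula
\[
\hh_j(\rho-r,r)=(j+1)\int_0^1\big(t(\rho-r)+(1-t)r\big)^jdt
\]
shows that this function of $r$ is convex and symmetric about $\rho/2$. It is therefore nonincreasing on $[0,\rho/2]$, and its second derivative is positive there if $j\ge2$. The factor $(\rho-r)^{3/2}$ is positive and decreasing, with positive second derivative. By the product rule, $U_k''>0$ on $[0,\rho/2]$ for every $k\ge2$, while $U_1=\rho$. So \eqref{eq.dom} holds with $\theta=r/\beta^2$.

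\emph{Case 3: $\rho>1/2$.} The function $1-G$ is nested and has density below $1/2$. By Cases 1 and 2 and \eqref{eq.S2}, $w_2(1-G)\le w_2(\Gs_{1-\rho})$. Taking complements gives $w_2(G)\le c^3$, the asymptotic bound of \cite{AK}. Then, for $k\ge2$,
\begin{equation}\label{eq.high}
w_k\le\sigma_1^{k-2}w_2\le\sigma_1^{k-2}c^3\le c^{k+1}.
\end{equation}

Finally, let $G$ be arbitrary. By \cite{LoSz}, there are networks $\Gamma_N$ with $w_k(\Gamma_N)\to w_k(G)$ for every $k$. By Lemma~\ref{lem.nest}, there are nested interaction functions $G_N$, with densities tending to $\rho$, such that $w_k(G_N)\ge w_k(\Gamma_N)$ for every $k$. Apply \eqref{eq.dom} to $G_N$ and pass to a subsequence along which $\theta$ converges.
\end{proof}

\subsubsection{Marginal values at the optimum}

Let $G^*$ be the star or the clique. The power series $(\mathrm{Id}-\delta G^*)^{-1}\one$ takes one value $\qc$ on the core and one value $\qp$ off the core:
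\begin{align*}
\text{star:}&\quad\qp=\frac1{1-b\delta-bn\delta^2},\quad\qc=(1+n\delta)\qp;\\
\text{clique:}&\quad\qp=1,\quad\qc=\frac1{1-c\delta}.
\end{align*}
Define $\Lambda\big[\sum_kt_k\delta^k\big]:=\sum_ka_kt_k$ and
\[
\kc:=\Lambda[\delta^2\qc^2],\qquad\kp:=\Lambda[\delta^2\qp^2],\qquad\kcp:=\Lambda[\delta^2\qc\qp].
\]
The numbers $\kc$ and $\kp$ measure the increasing returns from linking one agent to many agents in the core and off the core, respectively. By Assumption~\ref{ass.main}(a), $\kc>\kp\ge a_2$ and $\kcp>0$. For the star, $\kp>0$ as well. Optimality of $G^*$ gives further inequalities.

\begin{lemma}\label{lem.curv}
Let $\rho\in I$, and suppose that $F(G^*)=V(\rho)$.
\begin{itemize}
\item[a)] If $G^*$ is the clique and $c<1/2$, then $(1-c)\kp\le\frac34c\kc$.
\item[b)] If $G^*$ is the star, then $n(n\kp-b\kc)>\frac14b^2\kc$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $g_k:=S_k/c^{k+1}$ and $y:=\alpha^2/\rho>1/2$. Then $y(1-y)=n^2/(1+n)^2$, so $y$ increases with $\rho$. Also $g_3=1-y(1-y)$ and $b=c^2/(1+n)$.

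a) Here $\kp=a_2$ and $\kc=\sum_{k\ge2}a_k(k-1)c^{k-2}$. We have $g_3\ge3/4$, and $S_4\ge S_2^2\ge(bn)^2\ge\frac38c^5$. Hence $k-1\ge4(1-g_k)$ for all $k\ge3$. Using $F(\Gc_\rho)\ge F(\Gs_\rho)$, we get
\[
c^3(\kc-a_2)\ge4\sum_{k\ge3}a_k(c^{k+1}-S_k)\ge4a_2(S_2-c^3).
\]
By \eqref{eq.S2}, $b\ge c^2/2$, and $n\ge1-c^2$, it follows that
\[
\frac{c\kc}{1-c}\ge a_2\Big(\frac c{1-c}+2(1-c-c^2)\Big)\ge a_2(2-c-c^2+c^3)\ge\frac{11}8a_2 .
\]

b) If $\rho>1/2$, then $S_k\le c^{k-2}S_2<c^{k+1}$ for all $k\ge2$ by \eqref{eq.S2}, and the star is not optimal. So $\rho\le1/2$. Let $p_j:=\alpha^j+(-\beta)^j$ and $\Pi:=\sum_{j\ge1}p_j\delta^j=(b\delta+2bn\delta^2)\qp$. Clearing denominators verifies the identity
\[
4\qc-2\Pi-\delta\Pi'=4+(4-3b)\delta+(4-3b)\,b\,\delta^3(n\qp^2-b\qc^2).
\]
Since $\qc=1+\sum_{k\ge0}S_k\delta^{k+1}$, comparing coefficients of $\delta^{k+1}$ for $k\ge2$ gives
\begin{equation}\label{eq.curv}
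(4-3b)\,b\Big(n\kp-b\kc-\frac{b^2\kc}{4n}\Big)=\sum_{k\ge2}a_kc^{k+1}(4g_k-\pi_k-\nu_k).
\end{equation}
Here, with $e_k$ the coefficient of $\delta^{k-2}$ in $\qc^2$,
\[
\pi_k:=\frac{(k+3)p_{k+1}}{c^{k+1}},\qquad\nu_k:=\omega\,e_k\,c^{4-k},\qquad\omega:=\frac{(1+3n)c}{4n(1+n)^3}.
\]
Optimality of the star means that $\sum_{k\ge2}a_kc^{k+1}(g_k-1)\ge0$. It is therefore enough to find $t\ge0$ such that
\begin{equation}\label{eq.mult}
\pi_k+\nu_k<4+t(1-g_k)\qquad\text{for all }k\ge2,
\end{equation}
for then $4g_k-\pi_k-\nu_k>(4+t)(g_k-1)$ and \eqref{eq.curv} is positive.

We have $e_2=1$ and $e_3=2$, and $e_k\le(k-1)\alpha^{k-4}$ because $S_j\le\alpha^j$. Thus $\nu_2\le\omega$, $\nu_3\le2\omega$, $\pi_2=5(y^{3/2}-(1-y)^{3/2})$, and
\begin{align*}
\pi_k&\le(k+3)\big(y^{(k+1)/2}+(1-y)^{(k+1)/2}\big)&&(k\ge3),\\
\nu_k&\le\omega(k-1)y^{(k-4)/2}&&(k\ge4).
\end{align*}
These bounds increase with $y$ and $\omega$, which increase with $\rho$. For $y\le0.781$ they decrease in $k$ from $k=9$ on. Evaluating them for $k\le9$ gives the following upper bounds.
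\begin{center}
\begin{tabular}{lccccc}
\toprule
&$y$&$\omega$&$\pi_2+\nu_2$&$\pi_k$, $k\ge3$&$\nu_k$, $k\ge3$\\
\midrule
$\rho\le1/4$&$0.69$&$0.08$&$2.1$&$3.44$&$0.28$\\
$1/4\le\rho\le1/2$&$0.781$&$0.157$&$3.1$&$3.95$&$0.68$\\
\bottomrule
\end{tabular}
\end{center}
In the first range, \eqref{eq.mult} holds with $t=0$.

In the second range, $g_3\le0.83$. For even $k$, formula \eqref{eq.S} expresses $g_k$ as a convex function of $y$ divided by $2y-1$, so $g_k$ is largest at an endpoint of the range. This gives $g_2\le1.2$ and $g_4\le0.77$. Finally, $S_k\le c^{k-4}S_4$ gives $g_k\le g_4$ for $k\ge4$. Hence \eqref{eq.mult} holds with $t=4$, since $3.1<3.2$ and $4.63<4.68$.
\end{proof}

\subsubsection{Stability results}

\begin{theorem}\label{thm.stab}
If $G$ is nested and has density $\rho\in I$, then
\[
\min\big\{\|G^\downarrow-\Gs_\rho\|_1,\ \|G^\downarrow-\Gc_\rho\|_1\big\}\le C\big(V(\rho)-F(G)\big)^{1/2}.
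\]
\end{theorem}

\begin{proof}
Let $E_k\ge0$ be the slack in \eqref{eq.dom}, with $\theta$ as chosen in the proof of Theorem~\ref{thm.cont}. Fix $k\ge3$ with $a_k>0$, so that $V(\rho)-F(G)\ge a_kE_k$. Put $\eta:=|y_1-\alpha^2|+|y_2-\beta^2|$. We first show that $E_k\gtrsim\min\{r,\eta\}$.

In Case 1, the bound $\sum_iy_i^2\le y_1^2+y_2(\rho-y_1)$ gives
\[
\alpha^4+\beta^4-\sum_iy_i^2\ge(\alpha^2-y_1)(\alpha^2-\beta^2)+(\beta^2-y_2)\beta^2\gtrsim\eta .
\]
For $j\ge2$, the expansion of $\hh_j$ in power sums contains a positive multiple of $(\sum_iy_i)^{j-2}\sum_iy_i^2$. So $E_k\gtrsim\eta$ if $k$ is odd. If $k$ is even, \eqref{eq.rec1} gives $E_k\ge bE_{k-1}\gtrsim\eta$.

In Case 2, $U_k(r)$ lies below its chord by $\gtrsim r(\beta^2-r)$. The terms with $l=2$ in \eqref{eq.odd} and \eqref{eq.rec2} show that
\[
U_k(r)-w_k\gtrsim r^2-\hh_2(y')=\tfrac12\Big(r^2-\sum_{i\ge2}y_i^2\Big)\ge\tfrac12r(r-y_2).
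\]
Hence $E_k\gtrsim r(\beta^2-y_2)$. The two factors have sum at least $\beta^2$, and $\eta\le2(\beta^2-y_2)$, so the claim follows. In Case 3, \eqref{eq.high} gives $E_k\gtrsim r$.

By Lemma~\ref{lem.spec}, $\sigma_1-\sigma_2\le Y\le\sigma_1-\sigma_2+\sigma_3$. Since $\sigma_2^2\le r$ and $\sigma_3^2\le\eta$, we get $c-2\sqrt r\le Y\le b+3\sqrt\eta$. By \eqref{eq.split}, $b\le Y\le c$. Both $G^\downarrow$ and $\Gc_\rho$ equal $1$ on $[0,Y)^2$, and both $G^\downarrow$ and $\Gs_\rho$ vanish on $(Y,1]^2$. Therefore
\begin{align*}
\|G^\downarrow-\Gc_\rho\|_1&\le2(\rho-Y^2)\le8\sqrt r,\\
\|G^\downarrow-\Gs_\rho\|_1&\le2(2Y-Y^2-\rho)\le12\sqrt\eta .\qedhere
\end{align*}
\end{proof}

\subsection{Convergence results}\label{sub.conv}

We first compare the values of the two problems.

\begin{theorem}\label{thm.value}
If $\rho=2m/N^2\in I$, then $V(\rho)-C/N\le V^N(m)\le V(\rho)$.
\end{theorem}

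\begin{proof}
The upper bound is Theorem~\ref{thm.cont}. After relabeling, $\QC$ is within $\mathcal O(1/N)$ of $\Gc_\rho$ in $L^1$, and $\QS$ and $\SP$ are within $\mathcal O(1/N)$ of $\Gs_\rho$. Lemma~\ref{lem.exp} gives the lower bound.
\end{proof}

We now use the continuum marginal values to identify the efficient networks themselves.

\begin{proof}[Proof of Theorem~\ref{thm.finite}]
Suppose that there is a sequence of efficient networks $\Gamma_N$, with $N\to\infty$ and densities in $I$, none of which is of the three types. We pass to subsequences freely and assume that the densities converge to $\rho$. By Lemma~\ref{lem.nest}, $\Gamma_N$ is nested. By Theorems~\ref{thm.stab} and~\ref{thm.value}, after relabeling, $\Gamma_N$ converges in $L^1$ to some $G^*\in\{\Gs_\rho,\Gc_\rho\}$ with $F(G^*)=V(\rho)$. Moreover, each neighborhood is an initial segment, apart from the agent itself. Let $Y\in\{b,c\}$ be the core size of $G^*$. Degrees are divided by $N$ throughout.

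\medskip
\emph{Step 1: the value of a link.} Call an agent \emph{regular} if, up to $o(N)$ agents, its neighborhood lies in the core or contains the core. All agents of $\Gamma_N$ are regular.

Consider any network $G$ that differs from $\Gamma_N$ in $\mathcal O(N)$ links. Then $G^i\one\to(G^*)^i\one$ in $L^1$ for every $i$. Hence, uniformly over regular agents $u$ of degree $D$, the number $G^i\one(u)$ is within $o(1)$ of the coefficient of $\delta^i$ in
\[
\hat q(D):=1+\delta\min\{D,Y\}\,\qc+\delta(D-Y)_+\,\qp .
\]
By Lemma~\ref{lem.exp} and dominated convergence, a link between regular agents of degrees $D$ and $D'$ adds $2N^{-2}(M(D,D')+o(1))$ to $F$, where
\[
M(D,D'):=\Lambda[\delta\,\hat q(D)\hat q(D')].
\]

To treat both limits together, we pass to the complement in the clique case. Define a network $\Gamma_N'$ and associated quantities as follows.
\begin{center}
\begin{tabular}{lccc}
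\toprule
$G^*$&$\Gamma_N'$&$(B,P,\kappa,\kappa')$&$\MM(D,D')$\\
\midrule
star&$\Gamma_N$&$(b,n,\kp,\kc)$&$M(D,D')-M(b,b)$\\
clique&complement of $\Gamma_N$&$(1-c,c,\kc,\kp)$&$M(c,c)-M(1-D,1-D')$\\
\bottomrule
\end{tabular}
\end{center}
From now on, links and degrees refer to $\Gamma_N'$, while $F$ is still evaluated on the original network. A link adds $2N^{-2}(\MM+o(1))$ to $F$, up to a constant that cancels between networks with equally many links. We call $\MM$ the \emph{value} of the link. It is continuous, symmetric, and nondecreasing in each variable. Direct substitution gives
\begin{equation}\label{eq.M}
\begin{aligned}
\MM(1-x,B)&=\kappa(P-x)\quad(0\le x\le P),&\qquad\MM(1,1)&>\kappa P,\\
\MM(B-x,1)&=\kappa P-\kappa'x\quad(0\le x\le B),&\MM(0,B)&<0,
\end{aligned}
\end{equation}
where the strict inequalities follow from $\kcp>0$. Put $\zeta:=\kappa P-\kappa'B$. In the star case, $0<\zeta<\kappa P$ by Lemma~\ref{lem.curv}b).

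In $\Gamma_N'$ there are $(B+o(1))N$ \emph{hubs}, of degree $1-o(1)$, and $(P+o(1))N$ \emph{peripheral} agents, of degree $B+o(1)$. They account for all but $o(N)$ agents.

\medskip
\emph{Step 2: changes of order $N$ links.} A sequence of agents is a \emph{row} with deficit $x\in[0,P]$ if its degree tends to $1-x$. It is a \emph{column} with deficit $x\in[0,B]$ if its degree tends to $B-x$. It is \emph{partial} if $x$ is interior to the corresponding interval.

We can change the deficit of a row by adding or deleting links to peripheral agents, and that of a column by adding or deleting links to hubs. Doing so for finitely many agents keeps all agents regular. Subtract the constant price $\kappa P/2$ from the value of every link. By \eqref{eq.M}, raising a deficit from $0$ to $x$ then costs $(L(x)+o(1))/N$, where $L$ is
\[
\Lr(x):=\kappa x(P-x)\qquad\text{or}\qquad\Lc(x):=x(\kappa P-\kappa'x)=\zeta x+\kappa'x(B-x).
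\]
Since $\Lr(P)=0$, a hub can be turned into a peripheral agent, and conversely, at no cost. A discrepancy of $o(N)$ links can be corrected at cost $o(1/N)$. Efficiency therefore implies the following principle.
\begin{quote}
Any finite family of rows and columns of $\Gamma_N'$ has the least total cost among finite families with the same total deficit modulo $P$.
\end{quote}
We draw four consequences.

(a) \emph{In the clique case, no column has positive deficit $x$.} If $x\le P$, then $\Lr(x)<\Lc(x)$ because $\kappa'<\kappa$. If $x>P$, then $c<1/2$, and Lemma~\ref{lem.curv}a) gives $\Lc(x)\ge x\kappa P/4>\kappa P^2/4=\max\Lr$. In both cases a single row is cheaper.

(b) \emph{There is at most one partial agent.} The function $\Lr$ is strictly concave, and so is $\Lc$ in the star case. Given two interior deficits $x_1,x_2$, one of the pairs $(x_1\pm\varepsilon,x_2\mp\varepsilon)$ is cheaper.

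(c) \emph{In the star case, a partial row and a column of deficit $B$ do not coexist.} Let $x$ be the deficit of the row, and recall that $\kappa'>\kappa$. If $x\le B$, then $\Lc(x)<\Lr(x)$. If $z:=P-x\le B$, a single column of deficit $B-z$ is cheaper, because
\[
\Lc(B-z)-\Lc(B)-\Lr(x)=-z\big(2\zeta+(\kappa'-\kappa)z\big)<0 .
\]
If $B<x<P-B$, consider two alternatives: one row of deficit $x+B$, or one row of deficit $x-B$ with two columns of deficit $B$. Their average cost is $\Lr(x)+\Lc(B)-\kappa B^2$, so one of them is cheaper.

(d) \emph{In the star case, every finite family of columns has total deficit $X<P$.} The family costs at least $\zeta X$. If $X\ge P$, take instead columns of total deficit $X-P$, all but one of deficit $B$. They cost at most $\zeta(X-P)+\kappa'B^2/4$, which is less than $\zeta X$ by Lemma~\ref{lem.curv}b).

By (b), we may assume that all agents, except at most one partial agent, have degrees uniformly within $o(1)$ of $1$, $B$, or $0$. We call them hubs, peripheral agents, and \emph{low} agents. By (a) and (d), there are no low agents in the clique case and boundedly many in the star case.

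Moving a single link cannot increase $F$. So there is a number $\tau$ such that all links have value at least $\tau-o(1)$ and all missing links have value at most $\tau+o(1)$. Most hub--periphery pairs are linked and most peripheral pairs are not, so $0\le\tau\le\kappa P$.

\medskip
\emph{Step 3: there is a partial agent.} Suppose that it is a row with deficit $x$. It has both links and missing links to peripheral agents, so $\tau=\kappa(P-x)\in(0,\kappa P)$. By (a) and (c), there are no low agents. By \eqref{eq.M} and monotonicity, for large $N$ the hubs are linked to everybody and no two peripheral agents are linked. Thus $\Gamma_N'$ is a quasi-star. This means that $\Gamma_N=\QS$ in the star case and $\Gamma_N=\QC$ in the clique case.

Suppose that it is a column with deficit $x$, which occurs only in the star case. Then $\tau=\kappa P-\kappa'x\in(\zeta,\kappa P)$. Hence low agents are isolated, hubs are linked to all hubs and peripheral agents, and there are no other links except between the partial agent and hubs. If there are $h'$ hubs, (d) gives $0\le m_{h'}-m<N-h'$. So $h'=h$ and $\Gamma_N=\SP$.

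\medskip
\emph{Step 4: there is no partial agent.} Let $\Gamma^0$ be the network in which hubs are linked to all hubs and peripheral agents, with no other links. Let $\mathcal U$ be the set of pairs on which $\Gamma_N'$ and $\Gamma^0$ differ, and put $e:=|\mathcal U|$. By \eqref{eq.M}, each element of $\mathcal U$ is of one of three types:
\begin{itemize}
\item[(I)] a link between peripheral agents, of value $o(1)$;
\item[(II)] a link between a low agent and a hub, of value $\zeta+o(1)$;
\item[(III)] a missing link between a peripheral agent and a hub, of value $\kappa P+o(1)$.
\end{itemize}
Type I forces $\tau=0$, and then there are no low agents, since their missing links to hubs would have value $\zeta+o(1)$. Type II forces $\tau=\zeta$, and type III forces $\tau=\kappa P$. So all elements of $\mathcal U$ have the same type, and each agent belongs to $o(N)$ of them.

We claim that $e=o(N)$. Otherwise, for a small fixed $\varepsilon>0$, undo $\lfloor\varepsilon N\rfloor$ elements of $\mathcal U$. Then create equally many of the same type at a single agent, chosen to be peripheral for type I, low for type II, and a hub for type III. By \eqref{eq.M}, $F$ increases by $(\kappa\varepsilon^2+o(1))/N$ for types I and III, and by $(\kappa'\varepsilon^2+o(1))/N$ for type II. This contradicts efficiency.

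Now apply Lemma~\ref{lem.exp} at $\Gamma^0$, or at its complement in the clique case. The functions $d_i$ are constant on each of the three classes of agents. So, as $\mathcal U$ ranges over sets of $e$ pairs of the given type,
\begin{equation}\label{eq.micro}
F=\mathrm{const}+\frac2{N^3}\sum_{\{uv,\,uv'\}\subset\mathcal U}\kappa_N(v)+\mathcal O\Big(\frac{e^2}{N^4}\Big).
\end{equation}
The sum is over unordered pairs of distinct elements sharing an agent $u$. The weight $\kappa_N(v):=\sum_ka_k\sum_{i+j=k-2}d_i(v)d_j(v)$ depends only on the common class of $v$ and $v'$. It tends to $\kc$ for the class corresponding to the core of $G^*$, which we call the core class. For the other classes it is at most $\kp+o(1)$. The error term is $o(eN^{-3})$.

Consider types II and III, where each element of $\mathcal U$ has exactly one endpoint outside the core class. If these endpoints do not all coincide, then at least $e-1$ pairs of elements do not share them. Replacing $\mathcal U$ by $e$ elements with a common endpoint outside the core class then raises \eqref{eq.micro} by $\gtrsim eN^{-3}$, a contradiction. So the endpoints coincide. In the clique case this says that $\Gamma_N=\QC$. In the star case, (d) gives $\Gamma_N=\SP$ as in Step 3. The same conclusions hold if $\mathcal U$ is empty.

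Consider type I, where the weight tends to $\kappa>0$. If $\mathcal U$ has two disjoint elements, at most four others meet both. So at least $1+(e-6)_+\ge e/6$ pairs of elements are disjoint, and replacing $\mathcal U$ by a star raises \eqref{eq.micro}. Hence $\mathcal U$ is a star or a triangle.

It remains to decide between these when $e=3$. Take four peripheral agents covering $\mathcal U$. Every other agent is linked to all four or to none. Cutting a walk into its maximal segments among these four agents shows that the walk counts of $\Gamma_N$ are strictly increasing in those of the subnetwork they induce. A three-link star has $4\cdot3^j$ walks of length $2j$ and $6\cdot3^j$ of length $2j+1$. A triangle with an isolated agent has $3\cdot2^k$ walks of length $k\ge1$. The counts agree for $k\le2$, and the triangle has strictly more for $k\ge3$. So the four agents induce a triangle and an isolated agent in $\Gamma_N$. For every $e$, we conclude that $\Gamma_N=\QS$ in the star case and $\Gamma_N=\QC$ in the clique case.

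Every case contradicts the choice of $\Gamma_N$, which proves the theorem.
\end{proof}

The last theorem selects among the three candidates.

\begin{theorem}\label{thm.select}
Let $N\to\infty$, with $2m/N^2\in I$ converging to $\rho$.
\begin{itemize}
\item[a)] If $F(\Gc_\rho)>F(\Gs_\rho)$, then $\QC$ is the only efficient network for large $N$.
\item[b)] If $F(\Gs_\rho)>F(\Gc_\rho)$, then every efficient network is $\QS$ or $\SP$ for large $N$. If also $\ell/N\to x\in[0,n]$ and $j:=\lfloor x/b\rfloor$, then, with $\kc,\kp$ computed for the star,
\[
N\big(F(\SP)-F(\QS)\big)\longrightarrow\kc\big(jb^2+(x-jb)^2\big)-\kp x^2 .
\]
This limit is positive for $0<x\le b$ and negative for $x$ close to $n$.
\end{itemize}
\end{theorem}

\begin{proof}
We have $F(\QC)\to F(\Gc_\rho)$, while $F(\QS)$ and $F(\SP)$ tend to $F(\Gs_\rho)$. With Theorem~\ref{thm.finite}, this proves a) and the first assertion of b). The costs in Step 2 were computed without using efficiency. They give the limit $\Lr(x)-j\Lc(b)-\Lc(x-jb)$, which is the stated expression. For $0<x\le b$ it equals $(\kc-\kp)x^2>0$. It is continuous in $x$, and at $x=n$ it is at most $n(b\kc-n\kp)<0$ by Lemma~\ref{lem.curv}b).
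\end{proof}

\begin{remark}
All three networks occur. Case a) holds for all $\rho>1/2$. Case b) holds for small $\rho$ whenever $a_2>0$, because $S_2\sim\rho/2$ while $c^3=\rho^{3/2}$. This includes welfare, communicability, and the principal's value. Changing $m$ by $\mathcal O(N)$ produces every $x\in[0,n]$ without changing $\rho$. Thus, in case b), the efficient network alternates between $\SP$ and $\QS$ as links are added. For a positive proportion of the values of $m$, it is neither the quasi-star nor the quasi-complete network.
\end{remark}

\section{Conclusion}

For every objective satisfying Assumption~\ref{ass.main}, an efficient large dense network is quasi-complete, a quasi-star, or quasi-split. The comparison of two explicit continuum values decides between a closed group and a system of hubs. When hubs are better, marginal values decide whether the missing links should be taken from one hub or from a few peripheral agents. The second option leaves some agents isolated even though there are enough links to connect everybody.

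The continuum problem is tractable because of Lemma~\ref{lem.spec}. In a nested network, the nonzero atoms of the spectral measure determine the numbers of walks of every positive length. This reduces the trade-off between short and long walks to convexity in one variable.

Our exact result has two limitations. The threshold $N_0$ is obtained by a compactness argument and is not explicit, and the density must stay away from $0$ and $1$. The bound \eqref{eq.dom} holds for networks of every size, but we do not determine the efficient networks for small or sparse populations. Directed networks, and the sequential problem of \cite{SZZ} with a patient planner, are also left for future work.

\end{document}
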